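\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cn}{\mathbb C}
\newcommand{\rn}{\mathbb R}
\newcommand{\zn}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Kc}{K^{\cn}}
\newcommand{\Tc}{T^{\cn}}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
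\newcommand{\XX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\pa}{\partial}
\newcommand{\zbar}{\bar z}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm U}

\begin{document}

\title{Twistor lifts of nilconformal harmonic maps to arbitrary symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that nilconformality characterizes the harmonic maps with a $J_2$-holomorphic twistor lift, for every Riemann surface and every inner symmetric space, classical or exceptional, compact or not. The least height of a twistor space receiving a lift lies between $m/2$ and $m/2+2$, where $m+1$ is the order of nilpotency of the derivative, and both bounds are sharp. For outer symmetric spaces the characterization fails for all almost complex twistor spaces, but holds with $f$-structures. For compact surfaces and groups with no factor of type $E_8$, we also determine exactly which twistor spaces a given map lifts to.
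\end{abstract}

\maketitle

\section{Introduction}

The twistor method replaces the second-order equation for a \emph{harmonic map} from a Riemann surface $M$ to a manifold $N$ by a first-order one. One seeks a fibration $Z\to N$, with $Z$ almost complex, whose holomorphic curves project to harmonic maps. For a compact inner symmetric space $N$, F.~E.\ Burstall and J.~H.\ Rawnsley \cite{BR} constructed finitely many such fibrations. Their total spaces, the \emph{canonical twistor spaces}, are flag manifolds carrying an almost complex structure $J_2$, and every harmonic $2$-sphere lifts to one of them.

A map with such a lift is \emph{nilconformal}: its derivative $A_z$ is nilpotent. The converse was proved by Burstall \cite{Bu} for complex Grassmannians, and by M.\ Svensson and J.~C.\ Wood \cite{SW1} for all classical compact simply connected inner symmetric spaces. It was then proved for $G_2/\mathrm{SO}(4)$ in \cite{SW2}, and for the Cayley plane by N.\ Correia, R.\ Pacheco and Svensson \cite{CPS}. These proofs are carried out in particular representations. As far as we know, the question has remained open for the other eight irreducible compact inner spaces, of types F\,I, E\,II, E\,III and E\,V--E\,IX. We answer it by a uniform argument, which also tells us how large the twistor space has to be.

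By a \emph{symmetric space} we mean a Riemannian symmetric space $G/K$ with $G$ semisimple and $K$ connected. This includes all simply connected ones with no Euclidean factor. For a nilconformal map $\varphi$, let $m(\varphi)$ be the largest integer $m$ such that $(\ad A_z)^m$ is not identically zero. The \emph{height} of a canonical twistor space is the top degree of the grading which defines it (\S\ref{subsec:twistor}). Over a complex Grassmannian it is one less than the number of legs of the flags.

\begin{theorem}\label{th:main}
A harmonic map $\varphi$ from a Riemann surface to an inner symmetric space has a $J_2$-holomorphic lift to a canonical twistor space if and only if it is nilconformal. In that case the least height $r(\varphi)$ of a canonical twistor space to which $\varphi$ lifts satisfies
\begin{equation}\label{eq:bounds}
\tfrac12 m(\varphi)\le r(\varphi)\le \tfrac12 m(\varphi)+2 .
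\end{equation}
For every even $m\ge2$, each bound is attained by a harmonic $2$-sphere with $m(\varphi)=m$.
\end{theorem}

The result of \cite{SW1} is stated for $\varphi$ or $-\varphi$. Here that sign is absorbed in the choice of fibration: sending a flag to the sum of its even legs and sending it to the sum of its odd legs are both canonical. For the two exceptional spaces they treat, \cite{SW2} and \cite{CPS} give more explicit information about the lifts than we do.

Our second result shows that `inner' cannot be dropped, however the twistor space is chosen, and gives the appropriate substitute. Recall that an \emph{$f$-structure} is an endomorphism $J$ of the tangent bundle with $J^3+J=0$; these were introduced into twistor theory in \cite{Ra}.

\begin{theorem}\label{th:outer}
Let $N=G/K$ be a symmetric space, let $T$ be a maximal torus of $K$, and set $d=\rank G-\rank K$.
\begin{enumerate}
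\item[(i)] There are finitely many invariant $f$-structures on $G/T$, with kernels of dimension $d$, such that a harmonic map from a Riemann surface to $N$ is nilconformal if and only if it has a lift to $G/T$ which is holomorphic for one of them.
\item[(ii)] If $N$ is outer, i.e., $d>0$, there is no submersion from an almost complex manifold onto $N$ under which all holomorphic discs project to nilconformal maps.
\end{enumerate}
\end{theorem}

Lastly, we ask whether $\varphi$ lifts to a \emph{prescribed} canonical twistor space $Z$. One might expect this to be a pointwise condition on $A_z$, but that is false even for holomorphic spheres in $\Sp(2)/\U(2)$, see Example \ref{ex:quadric}. In \S\ref{subsec:monodromy} we attach to $\varphi$ and $Z$ a finite set $\Pi$ with an action of $\pi_1(M^\circ)$, where $M^\circ$ is the complement of a discrete subset of $M$.

\begin{theorem}\label{th:prescribed}
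Let $\varphi:M\to G/K$ be a nilconformal harmonic map to an inner symmetric space, and let $Z$ be a canonical twistor space. If $\varphi$ has a $J_2$-holomorphic lift to $Z$, then $\pi_1(M^\circ)$ has a fixed point in $\Pi$. The converse holds if $M$ is compact and $G$ has no simple factor of type $E_8$.
\end{theorem}

We have not been able to remove the two hypotheses in this converse, see Remark \ref{re:open}. Neither is needed in Theorems \ref{th:main} and \ref{th:outer}.

Our method is to treat $A_z$ as a single nilpotent element over the field of meromorphic functions on $M$. The Jacobson--Morozov theorem over that field gives a meromorphic frame in which $A_z$ takes values in a \emph{fixed} eigenspace of a \emph{constant} element $h$ (Proposition \ref{pr:normal}). Rounding $h/2$ to a nearby lattice point then gives the twistor space (Lemma \ref{le:round}). The use of nilpotent orbits for this problem was proposed in \cite{CPS}, and passing to the function field is a familiar device for nilpotent Higgs fields, see \cite{Gi}. Theorem \ref{th:prescribed} also uses the geometry of Springer fibres \cite{DLP} and the theorem of Graber, Harris and Starr \cite{GHS}.

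\section{Preliminaries}

\subsection{Symmetric spaces}
Let $G$ be a connected semisimple Lie group with finite centre and an involution $\theta$. Let $K$ be the identity component of the fixed group, assume that $K$ is compact, and set $N=G/K$. We write $\g=\fk\oplus\fp$ for the \emph{complexified} Lie algebra and its decomposition under $\theta$. A bar denotes conjugation with respect to the Lie algebra of $G$.

Fix a maximal torus $T\subset K$ with complexified Lie algebra $\ft$, and set $\ft_\rn=\ii\,\mathrm{Lie}(T)$. Let $\fa$ be the centralizer of $\ft$ in $\fp$. Then $\ft\oplus\fa$ is a Cartan subalgebra of $\g$, so $\dim\fa=d$, and $N$ is \emph{inner} exactly when $d=0$. We denote by $\Kc$ and $\Tc$ the connected algebraic subgroups of $\mathrm{Aut}(\g)$ with Lie algebras $\ad\fk$ and $\ad\ft$.

\subsection{Harmonic maps from surfaces to a symmetric space}\label{subsec:harmonic}
Let $M$ be a connected Riemann surface, not necessarily compact, and let $\varphi:M\to N$ be smooth. On a coordinate domain choose a map $g$ to $G$ with $\varphi=gK$, and write $g^{-1}\dd g=A+C$, where $A$ has values in $\fp$ and $C$ in $\fk$. The $\fp$-part of the Maurer--Cartan equation is
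\begin{equation}\label{eq:MC}
\pa_{\zbar}A_z+[C_{\zbar},A_z]=\pa_zA_{\zbar}+[C_z,A_{\zbar}],
\end{equation}
and $\varphi$ is harmonic if and only if the left-hand side vanishes \cite{BR}. We call $\varphi$ \emph{nilconformal} if $\ad A_z$ is nilpotent at every point. This is equivalent to nilpotency in any faithful representation of $\g$, so it agrees with the definition in \cite{SW1}.

Pull back the principal bundle $G\to N$ by $\varphi$, and extend its structure group by $\Ad:K\to\Kc$. This gives a principal $\Kc$-bundle $\PP\to M$ with connection $C$, and hence with a holomorphic structure \cite{KM}. The associated bundle $E=\PP\times_{\Kc}\g$ has $\bar\pa$-operator $\pa_{\zbar}+\ad C_{\zbar}$. Thus $\varphi$ is harmonic precisely when $A_z\,\dd z$ is a holomorphic $1$-form with values in $\PP\times_{\Kc}\fp$.

Let $F$ be the field of meromorphic functions on $M$. A \emph{meromorphic frame} is a holomorphic section of $\PP$, defined off a closed discrete set, whose matrix entries in local holomorphic trivializations are meromorphic. The group $\Kc(F)$ acts on such frames.

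\begin{lemma}\label{le:frame}
The bundle $\PP$ has a meromorphic frame.
\end{lemma}

\begin{proof}
If $M$ is not compact, it is Stein and has the homotopy type of a graph. Since $\Kc$ is connected, $\PP$ is topologically trivial, and so holomorphically trivial by Grauert's theorem \cite{Gr}.

If $M$ is compact, then $\PP$ is algebraic \cite{Se}. By Tsen's theorem, $F$ has cohomological dimension at most one. Over a perfect field with that property, every torsor under a connected linear algebraic group is trivial \cite[Theorem 1.9]{St1}. Hence $\PP$ has a rational section.
\end{proof}

Fix a non-zero meromorphic $1$-form $\omega$ on $M$. If $\varphi$ is harmonic, then in any meromorphic frame
\begin{equation}\label{eq:e}
A_z\,\dd z=e\,\omega\qquad\text{with}\quad e\in\fp\otimes F .
\end{equation}

\section{Twistor spaces and lifts}

\subsection{Twistor spaces of symmetric spaces}\label{subsec:twistor}
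Let $\xi\in\ft_\rn$. The eigenvalues of $\ad\xi$ are real, and its eigenspaces $\g_j$ are $\theta$-stable and satisfy $\ov{\g_j}=\g_{-j}$. Put
$$
\fq=\sum_{j\ge0}\g_j,\qquad \fu=\sum_{j>0}\g_j ,
$$
so that $\fq$ is a parabolic subalgebra with nilradical $\fu$. Let $H$ be the centralizer of $\xi$ in $K$, and let $\pi:Z_\xi=G/H\to N$ be the homogeneous projection. We give $Z_\xi$ the invariant $f$-structure $J_2$ whose $(1,0)$-space at the base point is
$$
(\fu\cap\fp)\oplus(\ov\fu\cap\fk)
$$
and whose complexified kernel is $\g_0\cap\fp$. A map $\psi:M\to Z_\xi$ is \emph{$J_2$-holomorphic} if $\dd\psi(\pa/\pa z)$ lies in the $(1,0)$-space everywhere.

\begin{definition}
Let $N$ be inner. Call $\xi$ \emph{adapted} if $\ad\xi$ has integer eigenvalues, which are even on $\fk$ and odd on $\fp$. Suppose that, in addition, $\xi$ takes only the values $0$ and $1$ on some system of simple roots. Then $Z_\xi$ is called a \emph{canonical twistor space} of $N$, and the largest eigenvalue of $\ad\xi$ is its \emph{height}.
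\end{definition}

For adapted $\xi$ we have $\g_0\subset\fk$, so $J_2$ is an almost complex structure. The canonical twistor spaces are those of \cite{BR}: flag manifolds if $N$ is compact, and flag domains otherwise.

For any $\xi\in\ft_\rn$, let $Y$ be the $\Kc$-orbit of $\fq$ in the Grassmannian of subspaces of $\g$. The stabilizer of $\fq$ is the parabolic subgroup of $\Kc$ with Lie algebra $\fq\cap\fk$. Hence $Y$ is a smooth projective variety, and $Y\cong K/H$. For $y\in Y$, write $\fq_y$ for the corresponding subalgebra and $\fu_y$ for its nilradical. Smooth lifts $\psi:M\to Z_\xi$ of $\varphi$ are the same as smooth sections of $\PP\times_{\Kc}Y$. Such a section defines subbundles $\fu_\psi\subset\fq_\psi$ of $E$.

The following is standard (cf.\ \cite{BR,Ra}); we include the short proof.

\begin{lemma}\label{le:J2}
Let $\psi:M\to Z_\xi$ be a smooth map and set $\varphi=\pi\circ\psi$. Then $\psi$ is $J_2$-holomorphic if and only if $\fq_\psi$ is a holomorphic subbundle of $E$ and $A_z$ has values in $\fu_\psi$. In that case $\varphi$ is harmonic and nilconformal. If, further, $Z_\xi$ is canonical of height $r$, then $m(\varphi)\le 2r$.
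\end{lemma}

\begin{proof}
Choose $g$ locally with $\psi=gH$. Then $\psi$ is $J_2$-holomorphic if and only if $A_z\in\fu$ and $C_z\in\ov\fq$. The second condition says that $C_{\zbar}\in\fq$. As $\fq$ is its own normalizer, this holds exactly when $\pa_{\zbar}+\ad C_{\zbar}$ preserves $\fq$-valued functions. This proves the equivalence.

Under these conditions the left-hand side of \eqref{eq:MC} lies in $\fu$ and the right-hand side, its conjugate, lies in $\ov\fu$. So both vanish and $\varphi$ is harmonic. The elements of $\fu$ are nilpotent. In the canonical case they raise degrees by at least one, and all degrees lie in $[-r,r]$, so $(\ad A_z)^{2r+1}=0$.
\end{proof}

\subsection{$J_2$-holomorphic lifts from meromorphic frames}

\begin{proposition}\label{pr:lifts}
Let $\varphi:M\to N$ be harmonic. Choose a meromorphic frame and define $e$ by \eqref{eq:e}. Then the $J_2$-holomorphic lifts of $\varphi$ to $Z_\xi$ are in bijection with the holomorphic maps $y:M\to Y$ such that $e(x)\in\fu_{y(x)}$ whenever $x$ is not a pole of $e$. In particular, if $e\in\fu\otimes F$, then $\varphi$ has a $J_2$-holomorphic lift to $Z_\xi$.
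\end{proposition}

\begin{proof}
Off a discrete set, the frame identifies holomorphic sections of $\PP\times_{\Kc}Y$ with holomorphic maps to $Y$. Near a point of that set, the frame differs from a holomorphic one by a meromorphic matrix. So if either the section or the map is holomorphic there, the other has meromorphic Pl\"ucker coordinates. After multiplying these by a suitable power of the local coordinate, we see that it extends holomorphically to the Grassmannian, and the extension has values in the closed set $Y$.

Thus holomorphic sections correspond bijectively to holomorphic maps $M\to Y$. The conditions $A_z\in\fu_\psi$ and $e\in\fu_y$ are equivalent off a discrete set, and both persist by continuity. Now apply Lemma \ref{le:J2}. For the last assertion, take $y$ to be constant.
\end{proof}

\section{Twistor lifts from $\mathfrak{sl}_2$-triples}

\subsection{A normal form}
For $h\in\ft_\rn$, let $\g(j)$, $\fk(j)$ and $\fp(j)$ be the $j$-eigenspaces of $\ad h$ in $\g$, $\fk$ and $\fp$.

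\begin{proposition}\label{pr:normal}
Let $\varphi:M\to N$ be a nilconformal harmonic map to any symmetric space. Then there are a meromorphic frame, a constant $h\in\ft_\rn$ and an element $f\in\fp\otimes F$ such that
\begin{equation}\label{eq:triple}
[h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h .
\end{equation}
In particular $e\in\fp(2)\otimes F$. The eigenvalues of $\ad h$ are integers, and the largest is $m(\varphi)$.
\end{proposition}

\begin{proof}
Start from any meromorphic frame. If $e=0$, take $h=f=0$. Otherwise $e$ is a non-zero nilpotent element of the semisimple Lie algebra $\g\otimes F$ over $F$.

We first follow the argument of Kostant and Rallis \cite{KR}. The Jacobson--Morozov theorem holds over any field of characteristic zero \cite[\S 11.2]{Bk}, so $e$ belongs to an $\mathfrak{sl}_2$-triple $(h_1,e,f_1)$ in $\g\otimes F$. The $\fk$-component $h$ of $h_1$ satisfies $[h,e]=2e$ and lies in the image of $\ad e$. By Morozov's lemma \cite[\S11.2]{Bk}, there is an $\mathfrak{sl}_2$-triple $(h,e,f_2)$. Taking for $f$ the $\fp$-component of $f_2$, we obtain \eqref{eq:triple} with $h\in\fk\otimes F$.

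We now make $h$ constant. The triple integrates to a homomorphism $\mathrm{SL}_2\to\mathrm{Aut}(\g)$ defined over $F$. Its restriction $\gamma$ to the diagonal torus acts by $\gamma(t)=t^j$ on the $j$-eigenspace of $\ad h$. It commutes with $\theta$ and has connected image, so that image is an $F$-split torus of $\Kc$. Now $\Tc$ is a maximal torus of $\Kc$ which is split over $F$, and all maximal $F$-split tori are conjugate under $\Kc(F)$ \cite[Theorem 20.9]{Bo}. After changing the frame by an element of $\Kc(F)$, we may therefore assume that $\gamma$ is a cocharacter of $\Tc$. Every cocharacter of $\Tc$ over $F$ is already defined over $\cn$, so $h$ is a constant element of $\ft_\rn$.

Finally, by the representation theory of $\mathfrak{sl}_2$, the largest eigenvalue of $\ad h$ is the largest $m$ with $(\ad e)^m\ne0$.
\end{proof}

\subsection{$J_2$-holomorphic lifts for maps to inner symmetric spaces}
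In general $h/2$ is not adapted. The next lemma replaces it by an adapted element without losing positivity on $\fp(2)$. Its last step, reduction modulo $2$ on simple roots, is the usual way of passing to a canonical element, cf.\ \cite{BR,BG}.

\begin{lemma}\label{le:round}
Let $N$ be inner. Let $h\in\ft_\rn$, and suppose that the eigenvalues of $\ad h$ are integers, the largest being $m$. Then there is a canonical twistor space $Z_\xi$ of height at most $m/2+2$ with $\fp(2)\subset\fu$.
\end{lemma}

\begin{proof}
Since $\ft$ is a Cartan subalgebra of $\g$, each root space lies in $\fk$ or in $\fp$. Let $\Lambda\subset\ft_\rn$ be the set of adapted elements. It is not empty: choose simple roots, and let $\xi_0$ take the value $0$ on those with root space in $\fk$ and $1$ on the others. Then $\exp(\pi\ii\ad\xi_0)$ agrees with $\theta$ on a set of generators of $\g$, so $\xi_0\in\Lambda$. The set $\Lambda$ is closed and discrete, and it is invariant under translation by $\pm2\alpha^\vee$ for every coroot $\alpha^\vee$.

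Choose $\varepsilon>0$ with $\varepsilon m<1$, and set $v=(1+\varepsilon)h/2$. Let $\eta$ be a point of $\Lambda$ nearest to $v$ for the Killing form. The inequalities $|\eta-v|^2\le|\eta-v\pm2\alpha^\vee|^2$ give $|(\eta-v,\alpha^\vee)|\le(\alpha^\vee,\alpha^\vee)$, that is,
\begin{equation}\label{eq:near}
|\alpha(\eta)-\alpha(v)|\le2\qquad\text{for every root }\alpha .
\end{equation}
This has two consequences.
\begin{enumerate}
\item[(a)] If $\alpha$ occurs in $\fp(2)$, then $\alpha(v)=1+\varepsilon$, so $\alpha(\eta)>-1$. As $\alpha(\eta)$ is odd, $\alpha(\eta)\ge1$.
\item[(b)] For every root, $|\alpha(\eta)|<m/2+5/2$. As $\alpha(\eta)$ and $m$ are integers, $|\alpha(\eta)|\le m/2+2$.
\end{enumerate}

Now choose simple roots $\alpha_i$ with $\alpha_i(\eta)\ge0$. Define $\xi$ by $\alpha_i(\xi)\in\{0,1\}$ and $\alpha_i(\xi)\equiv\alpha_i(\eta)\pmod 2$. Then $\xi$ is adapted and $Z_\xi$ is canonical. For every positive root we have $0\le\alpha(\xi)\le\alpha(\eta)$, so (b) gives the bound on the height. A root $\alpha$ occurring in $\fp(2)$ is positive by (a), so $\alpha(\xi)$ is non-negative and odd. Hence $\fp(2)\subset\fu$.
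\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{le:J2} shows that nilconformality is necessary, and gives the lower bound in \eqref{eq:bounds}. Conversely, let $\varphi$ be nilconformal. Take the frame and the element $h$ of Proposition \ref{pr:normal}, and then the element $\xi$ of Lemma \ref{le:round}. We have $e\in\fp(2)\otimes F\subset\fu\otimes F$, so $\varphi$ lifts to $Z_\xi$ by Proposition \ref{pr:lifts}. The height of $Z_\xi$ is at most $m(\varphi)/2+2$. Sharpness is shown in Examples \ref{ex:lower} and \ref{ex:upper}.
\end{proof}

\begin{remark}
Let $N\to N'=G/K'$ be a covering of an inner symmetric space with disconnected isotropy group $K'$. The canonical fibrations of $N'$ factor through $N$. So a harmonic map to $N'$ has a twistor lift if and only if it is nilconformal and lifts to $N$.
\end{remark}

\subsection{Examples}
Let $l\ge2$, and let $R$ be the irreducible representation of $\SU(2)$ of dimension $l$. Choose a basis of weight vectors $v_1,\dots,v_l$ such that the nilpotent generator $e$ of $\mathfrak{sl}_2$ maps $v_j$ to $v_{j+1}$ for $j<l$. Set $\tau v_j=(-1)^jv_j$. Conjugation by $\tau$ induces the involution of $\SU(2)$ which defines $S^2=\SU(2)/\U(1)$.

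A homomorphism $\SU(2)\to G$ which intertwines this involution with $\theta$ induces a totally geodesic, hence harmonic, map $\varphi:S^2\to N$. With the appropriate orientation, $A_z$ is everywhere a non-zero multiple of the image of $e$, for a suitable choice of $g$.

\begin{example}\label{ex:lower}
Take $G=\SU(R)$, with $\theta$ given by conjugation by $\tau$, so that $N$ is a complex Grassmannian. Then $m(\varphi)=2l-2$. Let $h$ be the semisimple generator of $\mathfrak{sl}_2$. Then $Z_{h/2}$ is canonical of height $l-1$, and the equivariant map $S^2\to Z_{h/2}$ is a $J_2$-holomorphic lift. So $r(\varphi)=m(\varphi)/2$.
\end{example}

\begin{example}\label{ex:upper}
The invariant bilinear form on $R$ pairs $v_j$ with $v_{l+1-j}$. It is skew for even $l$ and symmetric for odd $l$. Put $R'=R$ if $l$ is even. If $l$ is odd, put $R'=R\otimes\cn^2$, where $\cn^2$ is symplectic and $\SU(2)$ and $\tau$ act trivially on it.

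Let $W=R'\oplus R'$, let $G$ be the compact symplectic group of $W$, and let $\theta$ be conjugation by $\sigma=\tau\oplus(-\tau)$. Denote the eigenspaces of $\sigma$ by $W_\pm$. For even $l$ they are Lagrangian and $N=\Sp(l)/\U(l)$. For odd $l$ they are orthogonal for the symplectic form and $N=G_l(\mathbb H^{2l})$. Since $\g=S^2W$, we have $m(\varphi)=2l-2$. Note that $e^{l-1}$ is non-zero on \emph{both} $W_+$ and $W_-$.

Suppose that $\varphi$ lifts to a canonical twistor space $Z_\xi$ of height $r$. After conjugating by $K$ we may assume that $e\in\fu$. The extreme eigenvalues of $\xi$ on $W$ are $\pm r/2$. By Schur's lemma, $\exp(\pi\ii\xi)$ is a multiple of $\sigma$. So, for some $c$, the eigenvalues of $\xi$ lie in $c+2\zn$ on $W_+$ and in $c+1+2\zn$ on $W_-$. On one of these two spaces they are therefore all at least $-r/2+1$. Applying $e^{l-1}$ to that space gives $r/2\ge -r/2+l$, i.e., $r\ge l$.

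The symplectic form pairs the eigenspaces for $r/2$ and $-r/2$. They therefore lie in different summands $W_\pm$ if $l$ is even, and in the same summand if $l$ is odd. Hence $r$ and $l$ have opposite parity, and $r\ge l+1$. Together with \eqref{eq:bounds}, this gives $r(\varphi)=m(\varphi)/2+2$.
\end{example}

\section{Twistor lifts of maps to outer symmetric spaces}

We need a bound on linear spaces of nilpotent elements. It is the analogue for $\fp$ of the bound of Meshulam and Radwan \cite{MR} for $\g$, and is proved by the same kind of degeneration.

\begin{lemma}\label{le:nilspace}
If a complex subspace $W\subset\fp$ consists of nilpotent elements, then $2\dim W\le\dim\fp-d$.
\end{lemma}

\begin{proof}
The subspaces of $\fp$ of dimension $\dim W$ which consist of nilpotent elements form a non-empty $\Tc$-stable projective variety. By Borel's fixed point theorem, we may assume that $W$ is $\Tc$-stable. Then $W$ is the sum of its intersections $W_\mu$ with the weight spaces $\fp_\mu$.

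The zero weight space is $\fa$, which consists of semisimple elements, so $W_0=0$. The Killing form vanishes on $W$, and it pairs $\fp_\mu$ non-degenerately with $\fp_{-\mu}$. Hence $\dim W_\mu+\dim W_{-\mu}\le\dim\fp_\mu$. Now sum over all $\mu\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:outer}]
(i) Call $\xi\in\ft_\rn$ \emph{regular} if no non-zero weight of $\ft$ on $\g$ vanishes on it. For such $\xi$ we have $Z_\xi=G/T$ and $\g_0\cap\fp=\fa$. The resulting $f$-structures $J_2$ have kernels of dimension $d$. They depend only on the signs of the weights on $\xi$, so there are finitely many.

A map with a lift is nilconformal by Lemma \ref{le:J2}. Conversely, take $h$ as in Proposition \ref{pr:normal}, and choose a regular $\xi$ close to $h$. Then $\fp(2)\subset\fu$, and Proposition \ref{pr:lifts} gives a lift.

(ii) Suppose that $\pi:Z\to N$ is such a submersion. Choose $w\in Z$ over the base point of $N$, and set $W=\dd\pi(T^{1,0}_wZ)\subset\fp$. By the theorem of Nijenhuis and Woolf \cite{NW}, every tangent vector at $w$ is tangent to a holomorphic disc. So $W$ consists of nilpotent elements. Since $\pi$ is a submersion, $W+\ov W=\fp$, whence $2\dim W\ge\dim\fp$. Lemma \ref{le:nilspace} now gives $d=0$.
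\end{proof}

\section{Lifts to a prescribed twistor space}

\subsection{Monodromy}\label{subsec:monodromy}
Let $N$ be inner, let $Z=Z_\xi$ be a canonical twistor space with fibre $Y$, and let $\varphi$ be a nilconformal harmonic map. Fix a frame and a triple $(h,e,f)$ as in Proposition \ref{pr:normal}, with cocharacter $\gamma$. Put $V=\fp(2)$. Let $L$ be the centralizer of $h$ in $\Kc$; this is a connected group with Lie algebra $\fk(0)$.

Let $M^\circ\subset M$ be the complement of the poles of $e$ and $f$. For $x\in M^\circ$, the relations \eqref{eq:triple} imply that $\ad e(x)$ maps $\g(0)$ onto $\g(2)$, and hence $\fk(0)$ onto $V$. So the $L$-orbit of $e(x)$ is Zariski open in $V$. There can be only one such orbit, which we call $V^\circ$; thus $e$ maps $M^\circ$ to $V^\circ$. Set
$$
\XX=\{(v,y)\in V^\circ\times Y:\ v\in\fu_y,\ h\in\fq_y\}.
$$
The condition $h\in\fq_y$ says that $y$ lies in the fixed locus $Y^\gamma$, which is smooth. Over each component of $Y^\gamma$, the spaces $V\cap\fu_y$ form a vector bundle, namely the weight $2$ part of the bundle with fibres $\fp\cap\fu_y$. As $\XX$ is open in the total space, it is smooth. The projection $\XX\to V^\circ$ is $L$-equivariant with homogeneous base. It is therefore a smooth projective morphism and a locally trivial fibre bundle, possibly with empty fibre.

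Fix $x_0\in M^\circ$, put $e_0=e(x_0)$, and let $X$ be the fibre of $\XX$ over $e_0$.

\begin{definition}
Let $\Pi$ be the set of connected components of $X$, with the monodromy action of $\pi_1(M^\circ,x_0)$ defined by the bundle $e^*\XX\to M^\circ$.
\end{definition}

This action factors through the component group of the stabilizer $L_{e_0}$. Further, $\Pi$ is non-empty if and only if $e_0\in\Kc\cdot(\fu\cap\fp)$, which is the pointwise condition for a lift. Indeed, $\{y:e_0\in\fu_y\}$ is a $\gamma$-stable projective variety, so it has a $\gamma$-fixed point whenever it is non-empty.

\subsection{The lifting criterion}
We use the following results.
\begin{enumerate}
\item[(S)] Let $\g'$ be a complex reductive Lie algebra and $e_0\in\g'$ a nilpotent element with centralizer $\mathfrak z$. The \emph{Springer fibre} $\BB_{e_0}$, the variety of Borel subalgebras of $\g'$ containing $e_0$, has dimension $\frac12(\dim\mathfrak z-\rank\g')$ \cite{St2}.
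\item[(P)] If $\g'$ has no simple factor of type $E_8$, then $\BB_{e_0}$ is a finite disjoint union of locally closed subvarieties isomorphic to affine spaces. See \cite{DLP} for the classical types, \cite{Xu} for a treatment of all types other than $E_7$ and $E_8$, and \cite{DM} for $E_7$. In particular, each irreducible component of $\BB_{e_0}$ is rational.
\item[(R)] A proper morphism from a complex variety to a smooth algebraic curve has a section if its general fibre is rationally connected \cite{GHS}.
\end{enumerate}
The proof of the next lemma adapts the decomposition of Springer fibres used in \cite{DLP}.

\begin{lemma}\label{le:unirational}
If $\g$ has no simple factor of type $E_8$, then every connected component of $X$ is unirational, and so rationally connected.
\end{lemma}

\begin{proof}
Let
$$
\g'=\sum_{j\in\zn}\bigl(\fk(4j)\oplus\fp(4j+2)\bigr)
$$
be the fixed algebra of $\theta\circ\gamma(\ii)$. It is reductive, and it contains $\ft$ and the triple $(h,e_0,f(x_0))$. Its root system is a subsystem of that of $\g$, so it has no factor of type $E_8$. The eigenvalues of $\ad h$ on $\g'$ are even, so the centralizer of $e_0$ in $\g'$ has the same dimension as $\g'(0)=\fk(0)$. By (S), the Springer fibre of $e_0$ in $\g'$ satisfies
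\begin{equation}\label{eq:dim}
\dim\BB_{e_0}=\tfrac12(\dim\fk(0)-\dim\ft).
\end{equation}
Let $P\subset\mathrm{Aut}(\g)$ be the connected group with Lie algebra $\fk(0)\oplus\mathfrak n$, where $\mathfrak n=\sum_{j>0}\g'(j)$. It has Levi factor $L$; denote the projection $P\to L$ by $p\mapsto p_0$.

If $h\in\fq_y$, then $\fq_y\cap\fk$ contains a Cartan subalgebra of $\fk(0)$, and this is $L$-conjugate to $\ft$. So $Y^\gamma$ is a finite union of orbits $Ly$ with $\ft\subset\fq_y$. Fix such a $y$. Choose a Borel subalgebra $\fb$ of $\g$ with $\ft\subset\fb\subset\fq_y$, and let $\fb'=\fb\cap\g'$, a Borel subalgebra of $\g'$. Since $\xi$ is adapted, $\fq_y\cap\fp=\fu_y\cap\fp$. As $\fu_y\subset\fb\subset\fq_y$, it follows that
\begin{equation}\label{eq:same}
V\cap\fb'=V\cap\fu_y .
\end{equation}

Let $\OO$ be the $P$-orbit of $\fb'$ in the flag variety of $\g'$, and let $c$ be the codimension of $\mathfrak n\cap\fb'$ in $\mathfrak n$. By \eqref{eq:dim},
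$$
\dim\OO=\dim\fk(0)-\dim(\fk(0)\cap\fb')+c=\dim\BB_{e_0}+c .
$$
Since $e_0\in\mathfrak n$, the set $\OO\cap\BB_{e_0}$ is the zero locus of a section of a vector bundle of rank $c$ on $\OO$. Each of its irreducible components therefore has dimension at least $\dim\BB_{e_0}$. So each is dense in an irreducible component of $\BB_{e_0}$, and is rational by (P).

Consider the morphism $\OO\to Ly$ given by $p\,\fb'\mapsto p_0y$. It is well defined: if $p$ stabilizes $\fb'$, then $p_0$ lies in the Borel subgroup of $L$ with Lie algebra $\fk(0)\cap\fb$, and that subgroup fixes $y$. If $p^{-1}e_0\in\fb'$, then its component $p_0^{-1}e_0$ in $\g(2)$ also lies in $\fb'$, so $p_0y\in X$ by \eqref{eq:same}. Conversely, if $l\in L$ and $ly\in X$, then $l\,\fb'\in\BB_{e_0}$ by \eqref{eq:same}. Thus the morphism maps $\OO\cap\BB_{e_0}$ onto $X\cap Ly$.

We have shown that $X$ is a finite union of images of rational varieties. Since $X$ is smooth, each connected component is irreducible, so one of these images is dense in it.
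\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prescribed}]
Suppose that $\varphi$ lifts to $Z$, and let $y:M\to Y$ be the map given by Proposition \ref{pr:lifts}. In Pl\"ucker coordinates, write $y=[w]$ with $w$ meromorphic. Decompose $w=\sum_j w_j$ into weight components for $\gamma$, and let $w_k$ be the lowest component which is not identically zero. Then $y_0=[w_k]$ extends to a holomorphic map on $M$. Off a discrete set,
$$
y_0(x)=\lim_{t\to0}\gamma(t)y(x).
$$
Since $\gamma(t)e=t^2e$, it follows that $(e(x),y_0(x))\in\XX$ off a discrete set, and so for all $x\in M^\circ$ by continuity. Thus $e^*\XX$ has a continuous section, and the component of $X$ which it meets is fixed by the monodromy.

Conversely, suppose that $M$ is compact, that $G$ has no factor of type $E_8$, and that some component $X_0$ of $X$ is fixed. Now $M^\circ$ is an algebraic curve and $e^*\XX\to M^\circ$ is a smooth projective morphism. The connected component of $e^*\XX$ containing $X_0$ has connected fibres, and these are rationally connected by Lemma \ref{le:unirational}. By (R), it has an algebraic section. This gives a morphism $y:M^\circ\to Y$ with $e\in\fu_y$. As $Y$ is projective, $y$ extends to $M$, and Proposition \ref{pr:lifts} gives the lift.
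\end{proof}

\begin{remark}\label{re:open}
Compactness of $M$ was used only to apply (R), and the hypothesis on $G$ only to apply (P) to $\g'$. So, for compact $M$, the converse also holds in type $E_8$ unless $\g'=\g$. It would hold in that case too if the irreducible components of the Springer fibres of even nilpotent elements of $E_8$ were known to be rationally connected. We leave that case, and that of non-compact $M$, open.
\end{remark}

\subsection{Examples}

\begin{example}
Let $N=G_k(\cn^n)$. The group $L_{e_0}$ is the image of the centralizer of an $\mathfrak{sl}_2$-triple in $\mathrm{GL}_k\times\mathrm{GL}_{n-k}$. That centralizer is a product of general linear groups, so it is connected and the monodromy is trivial. Hence a nilconformal harmonic map from a compact surface lifts to $Z_\xi$ if and only if $e_0\in\Kc\cdot(\fu\cap\fp)$.
\end{example}

\begin{example}\label{ex:quadric}
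View $N=\Sp(2)/\U(2)$ as the space of Lagrangian planes in $\cn^4$. Let $\xi$ have eigenvalues $\pm\frac12,\pm\frac32$ on $\cn^4$, and take as base point the sum $W$ of the eigenspaces for $\frac12$ and $-\frac32$. Then $Z_\xi=\Sp(2)/T$ is canonical. Its fibre $Y$ is the projective line of $W$, with base point the $\frac12$-eigenspace $\ell$.

The holomorphic tangent space of $N$ at $W$ is the space of quadratic forms on $W$, and such a form lies in $\fu$ exactly when it vanishes on $\ell$. Every binary quadratic form has a null line, so every holomorphic map to $N$ satisfies the pointwise condition for a lift to $Z_\xi$. By Lemma \ref{le:J2}, a lift amounts to a holomorphic line subbundle of the tautological bundle which is null for the derivative.

Let $\varphi:\cn P^1\to N$ be the holomorphic map which sends $z\in\cn$ to the graph of $\mathrm{diag}(z,z^2/2)$. Its derivative is the form $(a,b)\mapsto a^2+zb^2$. Since $-z$ has no meromorphic square root near $0$, there is no lift to $Z_\xi$, although there is one over every simply connected domain in $\cn\setminus\{0\}$. Here $\Pi$ consists of the two null lines, and a loop around $0$ interchanges them.
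\end{example}

\end{document}
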